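# A short proof of the Şega–Sireeshan theorem on dg module structures modulo an exact zero divisor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(Q,\mathfrak n)$ be a local ring and let $f,g\in\mathfrak n\smallsetminus\mathfrak n^2$ satisfy $fg=0$. Şega and Sireeshan proved that the minimal $Q$-free resolution of a finitely generated $Q/(f)$-module is a semi-free dg module over the Tate construction $A$ on $f,g$. We give a short, self-contained proof. We resolve the module over $A$, and deduce from $\partial^2=0$ that this resolution is already minimal over $Q$.

## 1. Introduction

Throughout, $(Q,\mathfrak n)$ is a commutative noetherian local ring. Dg algebras are non-negatively graded and graded-commutative, and $|x|$ is the degree of $x$. A bounded below dg module over a dg algebra $A$ is *semi-free* if it is free as a graded $A$-module. A resolution $U$ by finite free $Q$-modules is *minimal* if $\partial U\subseteq\mathfrak nU$.

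For $f,g\in Q$ with $fg=0$, the *Tate construction*
$$A=Q\langle y,t\mid \partial y=f,\ \partial t=gy\rangle$$
is obtained from $Q$ by adjoining an exterior variable $y$ of degree $1$ and a divided powers variable $t$ of degree $2$. In the basis $1,\,y,\,t,\,yt,\,t^{(2)},\,yt^{(2)},\dots$ its underlying complex is
$$\cdots\xrightarrow{\ g\ }Q\xrightarrow{\ f\ }Q\xrightarrow{\ g\ }Q\xrightarrow{\ f\ }Q\longrightarrow 0. \tag{1}$$

**Theorem 1** (Şega–Sireeshan [5]). *Let $f,g\in\mathfrak n\smallsetminus\mathfrak n^2$ satisfy $fg=0$. Let $A$ be the Tate construction on $f,g$, and set $R=Q/(f)$. Let $M$ be a finitely generated $R$-module and $U$ a minimal free resolution of $M$ over $Q$.*

*(a) $U$ has a structure of semi-free dg module over $A$.*

*(b) If moreover $\operatorname{ann}(f)=(g)$ and $\operatorname{ann}(g)=(f)$, then $U\otimes_AR$ is a minimal free resolution of $M$ over $R$.*

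### Previous work

The analogue of (a) for the Koszul complex on one element of $\mathfrak n\smallsetminus\mathfrak n^2$ goes back to Shamash [7]; see [1, Proposition 2.2.2]. The numerical consequence of (b), a formula relating the Betti numbers of $M$ over $Q$ and over $R$, is due to Henriques and Şega [4, Theorem 1.7].

The only earlier proof of Theorem 1 that I know is the one in [5]; see also the dissertation [8]. It starts from $U$ and constructs, by nested inductions, the maps $U_n\to U_{n+i}$ by which the basis elements of $A$ are to act. Four families of conditions are carried through these inductions: the Leibniz rule, associativity, a split injectivity statement, and a direct sum decomposition. Verifying them uses identities for the binomial structure constants of $A$ and a further inner induction.

### What is new

The main contribution is the proof in Section 2, which works in the opposite direction. We build a semi-free resolution $F$ of $M$ over $A$ by killing cycles, so that the module axioms and freeness hold by construction. It remains only to show that $F$ is minimal over $Q$. This follows from one identity, equation (2), by one induction. No homotopies or splittings are constructed, and the multiplication table of $A$ is never used.

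Beyond elementary homological algebra, the proof uses just one fact: minimal free resolutions are unique. Precisely, between two minimal free resolutions of $M$ there is a chain map lifting $\mathrm{id}_M$, and every such map is an isomorphism.

Section 3 records two by-products that are not in [5]. The theorem holds for a wider class of dg algebras, and the structure in (a) is unique up to isomorphism.

### Sources of the ideas

Step 1 below is the standard construction of a minimal semi-free resolution; see [2, Appendix B] or [3, §2.2]. Step 3 is a special case of [1, Proposition 1.3.2], which is also how [5] deduces (b) from (a). Both steps are proved here in full. Condition $(*)$ below is the one in Serre's criterion for a complex to embed in a minimal resolution [6, Chapter IV, Appendix I]. A comparison of $\mathfrak n$ with $\mathfrak n^2$ also underlies the split injectivity argument in [5].

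## 2. Proof of Theorem 1

We have $A_0=Q$ and $H_0(A)=R$, and each $A_i$ is a finite free $Q$-module. Moreover:
$$\partial A\subseteq\mathfrak nA,\qquad\text{and for } a\in A_i \text{ with } i\ge1,\quad \partial a\in\mathfrak n^2A\ \Longrightarrow\ a\in\mathfrak nA. \tag{$*$}$$
This is immediate from (1), since a unit multiple of $f$ or $g$ does not lie in $\mathfrak n^2$.

### Step 1. Resolve $M$ over $A$

We define dg $A$-modules $C^{-1}\subseteq C^0\subseteq C^1\subseteq\cdots$, each finitely generated over $Q$ in every degree. Let $C^{-1}$ be $M$ placed in degree $-1$, with $A$ acting through $A\to R$.

Given $C^{n-1}$ with $n\geq 0$, choose a finite family of cycles $(z_e)_{e\in E_n}$ whose classes minimally generate the $Q$-module $H_{n-1}(C^{n-1})$. Kill these cycles by adjoining free generators:
$$C^n=C^{n-1}\oplus\bigoplus_{e\in E_n}Ae,\qquad |e|=n,\qquad \partial(ae)=(\partial a)e+(-1)^{|a|}az_e .$$

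The union $C=\bigcup_nC^n$ agrees with $C^n$ in degrees $\le n$. Hence $H_{n-1}(C)=H_{n-1}(C^n)=0$ for all $n\ge0$. Thus $C$ is an exact complex
$$\cdots\to F_1\to F_0\to M\to0,\qquad\text{where } F=C/C^{-1}.$$
So $F$ is a resolution of $M$ by finite free $Q$-modules. It is also a semi-free dg $A$-module, with basis $E=\bigsqcup_{n\ge0}E_n$.

### Step 2. The resolution $F$ is minimal over $Q$

For $e\in E$ write, in $F$,
$$\partial e=\sum_{c\in E,\ |c|<|e|}a_{ec}\,c,\qquad a_{ec}\in A_{|e|-|c|-1}.$$
We show that every coefficient $a_{ec}$ lies in $\mathfrak nA$, by induction on its degree $i=|e|-|c|-1$.

*Case $i=0$.* Let $|e|=n+1$ with $n\geq0$. Then $\partial e=\sum_{c\in E_n}a_{ec}c+w$ with $w\in C^{n-1}$. Applying the differential of $C$ gives
$$\sum_{c\in E_n}a_{ec}[z_c]=0\quad\text{in } H_{n-1}(C^{n-1}).$$
The classes $[z_c]$ are minimal generators, so these $a_{ec}$ lie in $\mathfrak n$.

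*Case $i\ge1$.* Taking the coefficient of $c$ in $\partial^2e=0$ gives
$$\partial(a_{ec})=\sum_{b\in E,\ |c|<|b|<|e|}(-1)^{|e|-|b|}\,a_{eb}\,a_{bc}. \tag{2}$$
All factors $a_{eb}$ and $a_{bc}$ on the right have degree less than $i$, so by induction they lie in $\mathfrak nA$. Hence $\partial(a_{ec})\in\mathfrak n^2A$, and $(*)$ gives $a_{ec}\in\mathfrak nA$.

Thus $\partial E\subseteq\mathfrak nF$. Since also $\partial A\subseteq\mathfrak nA$, the Leibniz rule gives $\partial F\subseteq\mathfrak nF$. Therefore $F$ is a minimal free resolution of $M$ over $Q$, and $F\cong U$ as complexes. Transporting the action of $A$ along this isomorphism proves (a).

### Step 3. Pass to $R$

Under the hypothesis of (b), the complex (1) resolves $R$. So the dg ideal $J=\ker(A\to R)$ is an exact complex. We have
$$U\otimes_AR\cong F/JF .$$
This is a complex of finite free $R$-modules with basis $E$. By Step 2, its differential has entries in $\mathfrak nR$.

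The complex $JF$ is the union of the subcomplexes $G^n=\bigoplus_{|e|\le n}Je$, where $G^{-1}=0$. Each quotient $G^n/G^{n-1}$ is a direct sum of shifted copies of $J$, so it is exact. Hence every $G^n$ is exact, and so is $JF$. It follows that $F\to F/JF$ is a quasi-isomorphism. Thus $F/JF$ is a minimal free resolution of $M$ over $R$, which proves (b). $\qquad\blacksquare$

## 3. Complements

Nothing in this section is needed for Theorem 1.

**The differential and the Betti numbers.** In case (b), the differential of the minimal $R$-free resolution is given by the matrices $(a_{ec}\bmod f)_{e\in E_{n+1},\,c\in E_n}$. Since each $A_i$ has rank one, counting basis elements recovers the Henriques–Şega formula in this setting:
$$\beta_n^Q(M)=\sum_{j=0}^n\#E_j=\sum_{j=0}^n\beta^R_j(M).$$

**Where the hypothesis is used.** The assumption $f,g\notin\mathfrak n^2$ enters only in the case $i\geq1$ of Step 2, and it cannot simply be dropped. Take $Q=k[x]/(x^4)$ for a field $k$, with $f=g=x^2$ and $M=k$. Then $U$ and $A$ both have rank one in every degree $\geq 0$. A semi-free structure on $U$ would force $U\cong A$, but $H_0(U)=k$ and $H_0(A)=k[x]/(x^2)$.

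**A generalization, and uniqueness.** The same argument proves more.

**Theorem 2.** *Let $A$ be a dg $Q$-algebra such that $A_0=Q$, each $A_i$ is a finite free $Q$-module, and $(*)$ holds. Set $R=H_0(A)$. Let $M$ be a finitely generated $R$-module and $U$ a minimal free resolution of $M$ over $Q$.*

*(a) The complex of $Q$-modules $U$ has a structure of semi-free dg $A$-module.*

*(b) If $H_i(A)=0$ for all $i>0$, then $U\otimes_AR$ is a minimal free resolution of $M$ over $R$.*

*(c) Any two dg $A$-module structures on the complex of $Q$-modules $U$ are isomorphic. In particular, all of them are semi-free.*

*Proof.* Section 2 used no properties of $A$ other than those listed, so it proves (a) and (b).

For (c), give $U$ any dg $A$-module structure. The augmented complex
$$\widetilde U=(\cdots\to U_1\to U_0\to M\to0)$$
is then an exact dg $A$-module, with $A_{\ge1}$ acting as zero on $M$. We extend $\mathrm{id}_M$ to a morphism of dg $A$-modules $\varphi\colon C\to\widetilde U$.

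Suppose $\varphi$ is defined on $C^{n-1}$. For $e\in E_n$, the cycle $\varphi(z_e)$ equals $\partial u_e$ for some $u_e\in U_n$. Setting $\varphi(ae)=au_e$ extends $\varphi$ to $C^n$.

The induced morphism of dg $A$-modules $F\to U$ is a chain map between minimal free resolutions that lifts $\mathrm{id}_M$. It is therefore an isomorphism. $\qquad\blacksquare$

For example, Theorem 2 applies to the Koszul complex $Q\langle y_1,\dots,y_r\mid\partial y_j=x_j\rangle$ on elements $x_1,\dots,x_r\in\mathfrak n$ that are linearly independent modulo $\mathfrak n^2$. To check $(*)$, let $a=\sum_Sq_Sy_S$ be homogeneous of positive degree, written in the usual basis of exterior monomials. Suppose some $q_S$ is a unit, and pick $j\in S$. The coefficient of $y_{S\smallsetminus\{j\}}$ in $\partial a$ is a linear combination of $x_1,\dots,x_r$ in which $x_j$ has coefficient $\pm q_S$, so it is not in $\mathfrak n^2$. Taking $r=1$ recovers Shamash's result.
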